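# Sharp Error Bounds for the Lossless Limit of the Langevin Noise Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Langevin noise approach to macroscopic quantum electrodynamics is compared with normal-mode quantization at finite loss, for the exact dynamics of a multilevel emitter. For an undriven emitter at zero temperature, the two predictions differ in trace distance by at most a numerical constant times $\delta\Lambda t/\hbar$. Here $\delta$ measures the difference between the permittivities, and the energy $\Lambda$ does not depend on the environment. The bound holds at any coupling strength, in closed and open geometries, for inhomogeneous, anisotropic and dispersive reciprocal media. At temperature $T$ it acquires a factor $1+k_BTt/\hbar$. Solvable examples attain both forms up to a constant. For $T>0$, the lossless limit reproduces the normal-mode dynamics if and only if the electrostatic response converges.

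## I. Introduction

Light in a transparent medium is quantized by attaching an oscillator to each normal mode [1]. With absorption, the field is instead expressed through the Green function and a continuum of noise operators. This Langevin noise approach (LNA) [2] is supported by canonical models of the medium [3]. For finite bodies in vacuum it must be supplemented by incident fields [4,5], which leads to the modified Langevin noise formalism [6].

Hanson, Lindel and Buhmann [7] examined how the LNA reduces to normal-mode quantum electrodynamics (NMQED) when loss is removed. They showed that the two give the same Weisskopf–Wigner equation and the same Born–Markov master equation in this limit, and verified the underlying Green function identity for a bulk medium. Franke et al. [8] treated that identity for finite structures using sequences of permittivities. Recently, Ciattoni [9] showed that matrix elements of the LNA converge to those of the modified formalism as a fictitious background absorption vanishes. These results concern the limit itself. They leave open how large the error is at a given loss, and for how long a lossless model can be trusted.

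General estimates for Gaussian baths give a partial answer [10–12]. They control the error through the double time integral of the change in the bath correlation function. For a cavity mode broadened by a loss $\delta$, this integral grows as $\delta t^3$, so agreement is guaranteed only for $t\ll\delta^{-1/3}$.

In this work we use Maxwell's equations and energy conservation to prove a stronger estimate. For an undriven emitter it guarantees agreement for $t\ll\delta^{-1}$ at zero temperature and for $t\ll\delta^{-1/2}$ at positive temperature. Neither exponent can be improved. The constant is independent of the geometry, the mode volumes and the quality factors, and no rotating-wave, Born or Markov approximation is made. The estimate compares any two passive reciprocal media. It therefore covers 1) weakly absorbing closed cavities, 2) resonant dielectrics and metals with weak damping, and 3) open systems with a fictitious absorbing background. It also identifies exactly when the lossless limit fails.

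## II. Basic Relations

We set $\hbar$, $k_B$ and the vacuum permittivity to one. We write $\operatorname{Im}X=(X-X^\dagger)/2i$, and $a\lesssim b$ for an inequality that holds up to a numerical constant.

Let $\Omega\subseteq\mathbb R^3$ be an open region, bounded or not, whose walls are perfectly conducting. Let $A=c^2\nabla\times\nabla\times{}\ge0$ be the corresponding self-adjoint operator on $L^2(\Omega)^3$. A *medium* is a symmetric tensor $\varepsilon(\mathbf r,z)$ that defines a bounded multiplication operator, analytic for $\operatorname{Im}z>0$. It satisfies $\varepsilon(-z^*)=\varepsilon(z)^*$ and the passivity condition

$$U(z)=\frac{\operatorname{Im}[z\varepsilon(z)]}{\operatorname{Im}z}\ge1 .\tag{1}$$

In a transparency window, $U$ tends to the energy tensor $\partial_\omega(\omega\varepsilon)$. With $G$ the Green tensor, define

$$K(z)=\big(A/z-z\varepsilon(z)\big)^{-1},\qquad R(z)=zK(z)=\frac{z^2}{c^2}G(z).\tag{2}$$

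The operator being inverted has imaginary part at most $-(\operatorname{Im}z)U$. Hence $K$ exists, $\|K\|\le1/\operatorname{Im}z$, and

$$\operatorname{Im}K\ge(\operatorname{Im}z)\,K^\dagger UK,\qquad \operatorname{Im}K\ge(\operatorname{Im}z)\,KUK^\dagger .\tag{3}$$

As usual for passive media [13], the Herglotz theorem gives a positive operator-valued measure $\mu$ with $\mu(\mathbb R)\le1$ such that

$$K(z)=\int\frac{\mu(dx)}{x-z},\qquad R(z)=\int\frac{z^2}{x^2-z^2}\,\mu(dx).\tag{4}$$

The second formula uses that $\mu$ is real and even, which follows from $K^{\mathsf T}=K$ and $K(-z^*)=-K(z)^*$. In particular, $-1\le R(i\xi)\le0$ for $\xi>0$, with limits $R(i0)=-\mu(\{0\})$ and $R(i\infty)=-\mu(\mathbb R)$. We abbreviate $\mu^f(dx)=\langle f,\mu(dx)f\rangle$.

The quantized electric field at temperature $T$ is the Gaussian bosonic field with correlation function

$$C(\tau)=\int w(x)e^{-ix\tau}\mu(dx),\qquad w(x)=\frac{x}{1-e^{-x/T}},\quad w(0)=0 .\tag{5}$$

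At $T=0$, $w(x)=x_+=\max(x,0)$. Both quantization schemes are instances of (5).

### A. Normal-Mode QED Approach

For a closed cavity with a real, frequency-independent permittivity, the mode expansion of $G$ gives

$$\mu=\tfrac12\sum_k\mathbf E_k\mathbf E_k^\dagger\,(\delta_{\omega_k}+\delta_{-\omega_k})\qquad(x\ne0),$$

where $\delta_\omega$ is a unit point mass. Equation (5) is then the thermal correlation function of $\hat{\mathbf E}=\sum_k i\sqrt{\omega_k/2}\,\mathbf E_k\hat a_k+\text{H.c.}$ For a lossless dispersive medium the modes are polaritons.

### B. Langevin Noise Approach

If the medium absorbs everywhere, the LNA field is

$$\hat{\mathbf E}=\frac{i}{\sqrt\pi}\int_0^\infty d\omega\,R(\omega)\sqrt{\operatorname{Im}\varepsilon(\omega)}\;\hat{\mathbf f}(\omega)+\text{H.c.}$$

The identity $R(\operatorname{Im}\varepsilon)R^\dagger=\operatorname{Im}R$ shows that its spectral density is $\pi^{-1}\operatorname{Im}R\,d\omega=\omega\,\mu(d\omega)$, which again gives (5). The modified formalism has the same spectral density for finite bodies in vacuum [6]. Any trapped modes appear as atoms of $\mu$.

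### C. Coupling to an Emitter

The emitter has $N\ge2$ levels and may consist of several atoms. Its polarization is $\sum_jS_j\,d_j(\mathbf r)$, with finitely many Hermitian matrices $S_j$ and real profiles $d_j\in L^2(\Omega)^3$. The Hamiltonian is

$$H(s)=H_S(s)+H_f+V,\qquad V=-\sum_jS_j\int d_j\cdot\hat{\mathbf E}\,d^3r .\tag{6}$$

Here $H_f$ is the free field Hamiltonian, and $H_S(s)$ is continuously differentiable and may include a pump. Initially the emitter is in an arbitrary state and the field is thermal and uncorrelated with it.

We assume a finite field variance,

$$\int|x|\,\mu^{d_j}(dx)<\infty .\tag{7}$$

Section VI verifies this for the standard material models, and its value does not enter the results. By Wick's theorem, the term of order $2n$ in the Dyson series of any multitime emitter correlation function is bounded by $(\text{const}\cdot t^2)^n/n!$. These functions are therefore determined by $C$, and are continuous under locally uniform convergence of $C$.

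The relevant energies are

$$\lambda=\Big(\sum_j\|S_j\|\,\|d_j\|\Big)^2,\qquad W=\max_{s\le t}\|H_S\|+\int_0^t\|\dot H_S\|\,ds,\qquad \Lambda=W+\lambda+T\ln N .\tag{8}$$

For a dipole moment $p$ spread over a length $a$, $\lambda$ is of order $p^2/a^3$. None of these energies depends on the medium.

## III. Error Bound at Finite Loss

Consider two media $\varepsilon_0$ and $\varepsilon_1$ in the same region. In the main application, medium 0 is lossless and medium 1 is described by the LNA. We measure their difference relative to the energy tensors:

$$\delta(\xi)=\sup_{\operatorname{Im}z\ge\xi}\big\|U_1^{-1/2}(\varepsilon_1-\varepsilon_0)U_0^{-1/2}\big\|,\qquad \delta_t=t\int_0^{1/t}\min\{1,\delta(\xi)\}\,d\xi .\tag{9}$$

Let $X=R_1-R_0$, and let $\mathcal D$ be the span of the profiles $d_j$. The mismatch in electrostatic response is

$$\Delta=\max_{d\in\mathcal D,\ \|d\|=1}|\langle d,X(i0)d\rangle| .$$

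Both $\delta_t$ and $\Delta$ are at most $\delta(0^+)$ (for $\Delta$, see Appendix A), and $\delta(0^+)\le\sup_{\mathbf r,z}\|\varepsilon_1-\varepsilon_0\|$.

**Theorem.** *Let $\rho_0(t)$ and $\rho_1(t)$ be the exact states of the same emitter, prepared in the same way, in the two media at temperature $T\ge0$. There is a numerical constant $\kappa$ such that, whenever $\delta_t<1$,*

$$D(t)\equiv\tfrac12\|\rho_1(t)-\rho_0(t)\|_1\le\kappa\,\delta_t\,\Lambda t\,(1+Tt)+\Delta\,\lambda Tt^2 .\tag{10}$$

In particular, if $\|\varepsilon_1-\varepsilon_0\|\le\delta<1$ everywhere, then

$$D(t)\lesssim\delta\,\Lambda t\,(1+Tt).\tag{11}$$

Without a pump, $\Lambda$ is independent of $t$. With a periodic pump it grows at most linearly.

The proof rests on two lemmas, one about Maxwell's equations and one about the emitter. Let $\mathcal F$ be a Hilbert space and $u:[0,t]\to\mathcal D\otimes\mathcal F$ a continuous function. Field operators act on the first factor. For an interval $I\subseteq[0,t]$, put $u_I(x)=\int_Ie^{ixs}u(s)\,ds$ and

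$$\mathcal E[u;I]=\int|x|\,w(x)\,\langle u_I(x),\mu(dx)u_I(x)\rangle,\qquad B[u]=\sup_I\mathcal E[u;I]+(1+Tt)\max_s\|u(s)\|^2 .\tag{12}$$

At $T=0$, $\mathcal E$ is the field energy generated by the source $u$ during $I$. A subscript on $\mathcal E$ or $B$ indicates the measure used.

**Lemma 1.** *If $\delta_t<1$, then for any two such functions $u$ and $v$,*

$$\Big|\int_0^t\!ds\int_0^s\!ds'\,\big\langle v(s),\big[(C_1-C_0)(s-s')-TX(i0)\big]u(s')\big\rangle\Big|\lesssim\delta_t\,t\,\sqrt{B_1[v]\,B_0[u]} .\tag{13}$$

For the second lemma, couple the emitter to the field (5) built from any real, even, positive measure that obeys $\mu(\mathbb R)\le1$ and (7). Take a pure initial emitter state, and represent the initial state of emitter and field by a vector $\psi\in\mathcal F$. Let $O$ be a Hermitian unitary matrix on the emitter. In the Heisenberg picture, define

$$u(s)=\sum_jd_j\otimes S_j(s)\psi,\qquad v(s)=\sum_jd_j\otimes[S_j(s),O(t)]\psi .\tag{14}$$

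These satisfy $\|u\|\le\sqrt\lambda$ and $\|v\|\le2\sqrt\lambda$.

**Lemma 2.** *The functions (14) obey $B[u],\,B[v]\lesssim\Lambda(1+Tt)$.*

The lemmas are proved in Appendices A and B.

*Proof of the theorem.* By convexity, the initial emitter state may be taken pure. Choose a Hermitian unitary $O$ with $\operatorname{tr}O(\rho_1-\rho_0)=2D$.

Following the Gaussian interpolation method [14], couple the emitter to the field with measure $\mu_\theta=(1-\theta)\mu_0+\theta\mu_1$. Let $F(\theta)$ be the resulting expectation of $O$ at time $t$, so that $2D=F(1)-F(0)$.

Each Wick pairing in the absolutely convergent series for $F$ is a product of factors $C_\theta$. Differentiation in $\theta$ replaces one factor by $c_{jk}=\langle d_j,(C_1-C_0)(s-s')d_k\rangle$. With the times $s'<s$ of that pair held fixed, the other vertices resum to exact propagators, as in the expansions of Refs. [10–12]. The pair itself inserts the map $\rho\mapsto-i(c_{jk}S_k\rho-c_{jk}^*\rho S_k)$ at time $s'$, and the map $\rho\mapsto-i[S_j,\rho]$ at time $s$. Therefore

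$$F'(\theta)=-2\operatorname{Re}\int_0^t\!ds\int_0^s\!ds'\,\langle v(s),(C_1-C_0)(s-s')u(s')\rangle ,\tag{15}$$

with $u$ and $v$ given by (14) for the measure $\mu_\theta$.

Since $\mathcal E$ is linear in the measure, we have $(1-\theta)B_0[u]\le B_\theta[u]$ and $\theta B_1[v]\le B_\theta[v]$. Lemma 2 bounds both right-hand sides. The static term in (13) has modulus at most $T\Delta\cdot2\lambda\cdot t^2/2$. Lemma 1 now gives

$$\tfrac12|F'(\theta)|\le\kappa'\,\frac{\delta_t\,\Lambda t(1+Tt)}{\sqrt{\theta(1-\theta)}}+\Delta\lambda Tt^2$$

with a numerical constant $\kappa'$. The factor $[\theta(1-\theta)]^{-1/2}$ integrates to $\pi$ over $[0,1]$, which proves (10). ∎

## IV. Example I: Emitter in a Weakly Absorbing Cavity at Zero Temperature

To test the bound, take a two-level emitter with $H_S=0$ and a single coupling $S=\sigma_z$ with profile $d$. Then $\lambda=\|d\|^2$. Prepare the emitter in an eigenstate of $\sigma_x$. The Dyson series exponentiates, and the coherence in medium $k$ is multiplied by $e^{-\Gamma_k}$, where

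$$\Gamma_k=4\operatorname{Re}\int_0^t\!ds\int_0^s\!ds'\langle d,C_k(s-s')d\rangle=4\int w(x)\frac{1-\cos xt}{x^2}\,\mu_k^d(dx).\tag{16}$$

Thus $D=\frac12|e^{-\Gamma_1}-e^{-\Gamma_0}|$.

Let $T=0$ and let $d$ be a mode of an empty closed cavity, $Ad=\omega_c^2d$. Compare

$$\varepsilon_0=1,\qquad\varepsilon_1=1+\frac{\alpha}{(1-iz/\omega_c)^2},\qquad 0<\alpha<1 .$$

Medium 1 is a critically damped Lorentz medium with $|\varepsilon_1-\varepsilon_0|\le\alpha$. Use units in which $\omega_c=1$, and consider the revival times $t=2\pi n\le1/\alpha$ with $n\ge1$. At these times $\Gamma_0=0$, whereas

$$\mu_1^d(dx)=\frac\lambda\pi\,\frac{x^3\operatorname{Im}\varepsilon_1}{|1-x^2\varepsilon_1|^2}\,dx .$$

On the window $\pi/2t\le x-1\le3\pi/2t$, of length $\pi/t$, we have $1-\cos xt\ge1$ and $w/x^2\ge\frac12$. Also,

$$x^3\operatorname{Im}\varepsilon_1=\frac{2\alpha x^4}{(1+x^2)^2}\ge\frac\alpha2,\qquad|1-x^2\varepsilon_1|\le3(x-1)+\alpha\le\frac{16}t .$$

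The integrand in (16) is nonnegative, so this window alone gives

$$D(t)\ge\tfrac12\big(1-e^{-\alpha\lambda t/256}\big).\tag{17}$$

Here $\Lambda=\lambda$, so (17) matches (11) up to a constant as long as $\alpha\lambda t\le1$. At times of order $1/\alpha$, the error stays bounded away from zero as $\alpha\to0$. Both the linear dependence on the loss and the time scale $\delta^{-1}$ are therefore optimal.

## V. Example II: Emitter in a Thermal Environment

Keep the same emitter, let $T>0$, and take $d=\nabla\phi$ with $\phi$ smooth and compactly supported. Then $Ad=0$, and $R\,d=-d/\varepsilon$ in a homogeneous isotropic medium. If that medium is nondispersive, $\mu^d$ is concentrated at zero and $\Gamma=0$. Compare

$$\varepsilon_0=1+\alpha,\qquad\varepsilon_1=1+\frac{\alpha}{(1-iz\tau)^2},\qquad0<\alpha<\tfrac12 ,$$

for which $|\varepsilon_1-\varepsilon_0|\le2\alpha$ and $\Delta=0$. With $y=x\tau$ and $|\varepsilon_1|\le2$,

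$$\mu_1^d(dx)=\frac\lambda\pi\frac{\operatorname{Im}\varepsilon_1}{x|\varepsilon_1|^2}\,dx\ge\frac{\alpha\lambda}{2\pi}\frac{dy}{(1+y^2)^2}.$$

Since $w\ge T$ for $x>0$, at the time $t=\tau$ we obtain

$$\Gamma_1\ge\frac{2\alpha\lambda Tt^2}{\pi}\int_0^1\frac{1-\cos y}{y^2(1+y^2)^2}\,dy\ge\frac{\alpha\lambda Tt^2}{6}.\tag{18}$$

For $T\le\lambda$, this attains the quadratic term of (11) up to a constant while $\alpha\lambda Tt^2\le1$. The relaxation time $\tau$ is arbitrary, so no bound uniform over media can extend the time scale $\delta^{-1/2}$.

The same emitter also shows that the last term of (10) marks a real obstruction.

**Corollary.** *Fix medium 0 and the space $\mathcal D$, and let medium 1 vary so that $\delta(\xi)\to0$ for every $\xi>0$. At $T=0$, $D(t)\to0$ for every $t$ and every emitter with profiles in $\mathcal D$. At $T>0$, this holds if and only if $\Delta\to0$.*

*Proof.* Dominated convergence gives $\delta_t\to0$, so (10) proves the convergence statements.

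For necessity, apply Lemma 1 to the constant functions $u=v=d$, with $d\in\mathcal D$ real. The inequalities $|x|w\le x^2+T|x|$ and $|\int_Ie^{ixs}ds|\le\min\{t,2/|x|\}$ give $B_k[d]\lesssim(1+Tt)\|d\|^2$. Equation (16) then yields

$$\Gamma_1-\Gamma_0=2Tt^2\langle d,X(i0)d\rangle+o(1).\tag{19}$$

Since $\Gamma_0$ is fixed, $D\to0$ forces $\langle d,X(i0)d\rangle\to0$ for every such $d$. On the finite-dimensional space $\mathcal D$, the matrix $X(i0)$ is real and symmetric, so $\Delta\to0$. ∎

For example, take $\varepsilon_0=1$ and $\varepsilon_1=1-\omega_p^2/(z^2+i\gamma z)$, and let $\omega_p\to0$ at fixed $\gamma>0$. The absorption vanishes at every positive frequency, and $\delta(\xi)\le\omega_p^2/\xi^2\to0$. Nevertheless $\Delta=1$ for the longitudinal profile above, and

$$D(t)\to\tfrac12\big(1-e^{-2\lambda Tt^2}\big).\tag{20}$$

Thermal charge fluctuations become infinitely slow without becoming small, and they continue to dephase the emitter. For small $t$, (20) equals $\lambda Tt^2$ to leading order, so the coefficient of the last term in (10) is optimal.

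A discontinuity of this origin is known for equilibrium dispersion forces, where it arises in the zero Matsubara term [15]. The corollary shows that it is the only obstruction to convergence of the exact emitter dynamics.

## VI. Comments on the Validity of the Lossless Limit

### A. Resonant Dielectrics and Metals

Consider the finite sum

$$\varepsilon_1=\varepsilon_b(\mathbf r)+\sum_lF_l(\mathbf r)\,h_l(z),\qquad h_l=\frac1{\omega_l^2-z^2-i\gamma_lz},\tag{21}$$

with bounded real symmetric tensors $\varepsilon_b\ge1$ and $F_l\ge0$. Let $\varepsilon_0$ and $h_l^0$ be obtained by setting all $\gamma_l=0$. The difference $\varepsilon_1-\varepsilon_0$ is unbounded at the resonances, but the weights in (9) compensate for this. Direct calculation gives

$$h_l-h_l^0=i\gamma_lz\,h_lh_l^0,\qquad\frac{\operatorname{Im}(zh_l)}{\operatorname{Im}z}\ge|h_l|^2(\omega_l^2+|z|^2),$$

and the inequality also holds for $h^0_l$. The Cauchy–Schwarz inequality then yields

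$$\delta(\xi)\le\max_l\,\sup_{\operatorname{Im}z\ge\xi}\frac{\gamma_l|z|}{\omega_l^2+|z|^2}.$$

Moreover, $-R(i\xi)=[A/\xi^2+\varepsilon(i\xi)]^{-1}$. As $\xi\downarrow0$, the quadratic form in brackets increases to the same limit in both media. For increasing closed forms bounded below by one, the strong limit of the inverses is determined by the limiting form [16]. Hence $\Delta=0$.

If all $\omega_l>0$, it follows that (11) holds with

$$\delta=\max_l\frac{\gamma_l}{2\omega_l}.$$

This is independent of the oscillator strengths, and bands of negative permittivity are allowed. If Drude terms ($\omega_l=0$) are present, put $\gamma=\max_l\gamma_l$. Then $\delta(\xi)\le\gamma/\xi$, and (10) holds with $\Delta=0$ and $\delta_t\le\gamma t\,[1+\ln(1/\gamma t)]$ for $\gamma t<1$. Removing the damping of a metal thus gives the lossless dynamics at every temperature, whereas removing its carriers, as in (20), need not.

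For the media (21), condition (7) holds whenever $e=\varepsilon_b^{-1}d$ lies in the form domain of $A$. To see this, use $\mu(\mathbb R)\le\varepsilon_b^{-1}$ and the inequality $\langle d,M^{-1}d\rangle\ge2\langle d,e\rangle-\langle e,Me\rangle$ with $M=A/\xi^2+\varepsilon(i\xi)$:

$$\int\frac{x^2\xi^2}{x^2+\xi^2}\,\mu^d(dx)=\xi^2\big[\mu^d(\mathbb R)-\langle d,M^{-1}d\rangle\big]\le\Big\langle e,\Big(A+\sum_lF_l\Big)e\Big\rangle .$$

Letting $\xi\to\infty$ bounds the second moment of $\mu^d$. This covers the examples of Secs. IV and V.

### B. Open Systems and Range of the Result

Let $\varepsilon_0$ describe bodies in vacuum, which may absorb. Add a uniform damped Lorentz susceptibility of modulus at most $\delta$, as in Ref. [8], so that the ordinary LNA applies. Equation (11) then bounds the error caused by this fictitious background. For emitter dynamics, this adds a geometry-independent rate to the convergence results of Refs. [8,9]. Reference [9] is broader in other respects, since it includes magnetic response and arbitrary incident quantum light.

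Our proof is restricted to reciprocal nonmagnetic media, vacuum or thermal initial fields, and emitters of finite size. A size dependence is unavoidable, as the factor $\lambda$ in (17) shows. The constant $\kappa$ has not been optimized, and we do not claim that the time dependence for pumped emitters or Drude metals is optimal.

## VII. Conclusions

The exact dynamics of an emitter in macroscopic QED has been shown to depend on the permittivity in a Lipschitz manner, with a constant that does not involve the geometry. For an undriven emitter, normal-mode quantization reproduces the Langevin noise approach for times small compared with $\delta^{-1}$ at zero temperature and $\delta^{-1/2}$ at positive temperature, and both scales are optimal. At positive temperature, convergence of the electrostatic response is necessary and sufficient for the lossless limit to hold.

## Appendix A: Proof of Lemma 1

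Put $m(\xi)=\min\{1,\delta(\xi)\}$. This function is nonincreasing, so $\delta_t<1$ implies $\delta(\xi)\le\delta_t$ for $\xi\ge1/t$.

**Resolvent estimate.** Equation (2) gives $X=R_1(\varepsilon_1-\varepsilon_0)R_0$. Inserting the weights of (9) and using (3) and (4), we find

$$|\langle f,X(z)g\rangle|\le\delta(\operatorname{Im}z)\,|z|^2\Big[\int\frac{\mu_1^f(dx)}{|x-z|^2}\int\frac{\mu_0^g(dx)}{|x-z|^2}\Big]^{1/2}.\tag{A1}$$

Together with $-1\le R_k(i\xi)\le0$, this implies

$$\|X(z)\|\le\delta(\operatorname{Im}z)\frac{|z|^2}{(\operatorname{Im}z)^2},\qquad\|X(i\xi)\|\le m(\xi).\tag{A2}$$

In particular, $\Delta\le\delta(0^+)$ and $\|X(i\infty)\|\le\delta_t$.

**Laplace transform.** For $x\ne0$ and $\xi_n=2\pi nT$,

$$w(x)=\frac x2+T+2T\sum_{n\ge1}\frac{x^2}{x^2+\xi_n^2}.$$

At $T=0$, here and below, $2T\sum_{n\ge1}$ stands for $\pi^{-1}\int_0^\infty d\xi$. Equation (4) and partial fractions give

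$$\int_{x\ne0}\frac{x^2\,\mu(dx)}{(x^2+\xi^2)(x^2-z^2)}=\frac{R(z)-R(i\xi)}{z^2+\xi^2}\qquad(\xi\ge0).$$

Since $\mu$ is even, it follows that

$$i\int_0^\infty e^{iz\tau}C(\tau)\,d\tau=\int\frac{w(x)\mu(dx)}{x-z}=\frac{R(z)-R(i\infty)}2+T\,\frac{R(z)-R(i0)}z+2zT\sum_{n\ge1}\frac{R(z)-R(i\xi_n)}{z^2+\xi_n^2},$$

as matrices on $\mathcal D$. The same transform of the kernel $C_1-C_0-TX(i0)$ is therefore

$$Z(z)=\frac{X(z)-X(i\infty)}2+\frac TzX(z)+2zT\sum_{n\ge1}\frac{X(z)-X(i\xi_n)}{z^2+\xi_n^2}.\tag{A3}$$

We estimate $Z$ on the line $z=\omega+i\eta$ with $\eta=4/t$. A nonincreasing summand is bounded by its integral, so

$$2T\sum_{n\ge1}\frac{|z|\,m(\xi_n)}{|z|^2+\xi_n^2}\le\frac1\pi\int_0^\infty\frac{|z|\,m(\xi)\,d\xi}{|z|^2+\xi^2}\le\frac{\delta_t}{\pi t|z|}+\frac{\delta_t}2\le\delta_t .\tag{A4}$$

With $m$ replaced by 1, the sum is at most $\frac12$.

**Low frequencies, $|\omega|<\eta$.** By (A2), $\|X(\zeta)\|\lesssim\delta_t$ on the rectangle $|\operatorname{Re}\zeta|\le2\eta$, $\eta/4\le\operatorname{Im}\zeta\le2\eta$. If $|\xi-\eta|\le\eta/2$, Cauchy's estimate gives $\|X(z)-X(i\xi)\|\lesssim\delta_t|z-i\xi|/\eta$. Otherwise $|z\pm i\xi|\ge(\xi+\eta)/5$. In both cases,

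$$\Big\|\frac{X(z)-X(i\xi)}{z^2+\xi^2}\Big\|\lesssim\frac{\delta_t+m(\xi)}{|z|^2+\xi^2}.$$

Equations (A3) and (A4) then give $\|Z(z)\|\lesssim\delta_t(1+Tt)$.

**High frequencies, $|\omega|\ge\eta$.** Now $\operatorname{Re}z^2\ge0$, so $|z^2+\xi^2|\ge(|z|^2+\xi^2)/\sqrt2$. The coefficients of $X(z)$ in (A3) add up to $b(z)=(1-e^{-z/T})^{-1}$, which at $T=0$ is the indicator of $\omega>0$. By (A4),

$$\|Z(z)-b(z)X(z)\|\lesssim\delta_t .$$

Furthermore, $|b(z)|\le|b(\omega)|$, so $|b(z)||z|^2\le2|\omega|w(\omega)$. Write

$$|x|w(x)=x_+^2+\frac{x^2}{e^{|x|/T}-1}.$$

The second term has Lipschitz constant at most $2T$. Using $\omega_+^2\le2x_+^2+2|x-z|^2$ and $|x-z|\le|x-z|^2/\eta$, we obtain for every real $x$

$$|b(z)|\,|z|^2\lesssim|x|w(x)+(1+Tt)|x-z|^2 .$$

Insert this in each of the two integrals in (A1). Combining the result with the low-frequency estimate gives, on the whole line,

$$|\langle f,Z(z)g\rangle|\lesssim\delta_t\,\mathcal N_1(f)\,\mathcal N_0(g),\qquad\mathcal N_k(f)^2=\int\frac{|x|w(x)}{|x-z|^2}\,\mu_k^f(dx)+(1+Tt)\|f\|^2 .\tag{A5}$$

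All of these estimates remain valid for $f,g\in\mathcal D\otimes\mathcal F$.

**Return to the time domain.** Let $\hat u(z)=\int_0^te^{izs}u(s)\,ds$. By Plancherel's theorem, the double integral in (13) equals

$$\frac{1}{2\pi i}\int d\omega\,\langle\hat v(z^*),Z(z)\hat u(z)\rangle .$$

Up to a phase, $\hat u(z)/(x-z)$ is the transform of $e^{-ixs}u_{[0,\min(s,t)]}(x)$ on $s>0$. Similarly, $\hat v(z^*)/(x-z^*)$ is the transform, at $z^*$, of $e^{-ixs}v_{[\max(s,0),t]}(x)$ on $s<t$. Applying Plancherel's theorem for each $x$ and integrating over $x$ gives

$$\int\frac{d\omega}{2\pi}\,\mathcal N_0(\hat u(z))^2\le B_0[u]\int_0^\infty e^{-2\eta s}ds,\qquad\int\frac{d\omega}{2\pi}\,\mathcal N_1(\hat v(z^*))^2\le B_1[v]\int_{-\infty}^te^{2\eta s}ds .$$

Equation (A5) and the Cauchy–Schwarz inequality now prove (13), since $e^{\eta t}/2\eta=e^4t/8$. ∎

## Appendix B: Proof of Lemma 2

Because $\|u\|^2\le\lambda$ and $\|v\|^2\le4\lambda$, only $\mathcal E$ needs to be bounded. Its square root obeys the triangle inequality under subtraction of intervals. It therefore suffices to consider $\mathcal E[u;[0,s]]$ and $\mathcal E[v;[s,t]]$.

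**Reduction to finitely many modes.** Restrict $\mu$ to $\mathcal D$ and to $1/M\le|x|\le M$. Divide this set symmetrically into short intervals and concentrate the mass of each at one point. By (7), the resulting correlation functions converge locally uniformly to $C$ as $M\to\infty$ and the mesh tends to zero. The emitter correlation functions that enter $\mathcal E$ then converge as well.

A bound on $\mathcal E$ that is uniform in these approximations passes to the limit. One first inserts a continuous cutoff with compact support in $x\neq0$, and then removes it by monotone convergence.

We may thus assume finitely many modes, labelled by their frequencies $\nu>0$ with multiplicity:

$$H_f=\sum_\nu\nu\,a_\nu^\dagger a_\nu,\qquad V=-\sum_{j,\nu}g_{j\nu}S_j(a_\nu+a_\nu^\dagger),\qquad\sum_\nu\frac{g_{j\nu}^2}\nu\le\frac{\|d_j\|^2}2 .\tag{B1}$$

The couplings are real. The last inequality follows from $\mu((0,\infty))\le\frac12$.

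**Thermal representation.** Purify the thermal state with auxiliary oscillators $\tilde a_\nu$ [17]. With $n_\nu=(e^{\nu/T}-1)^{-1}$, the operators

$$c_\nu=\sqrt{1+n_\nu}\,a_\nu-\sqrt{n_\nu}\,\tilde a_\nu^\dagger,\qquad c_{-\nu}=\sqrt{1+n_\nu}\,\tilde a_\nu-\sqrt{n_\nu}\,a_\nu^\dagger$$

annihilate $\psi$. Let the evolution be generated by $H-\tilde H_f$, where $\tilde H_f=\sum_\nu\nu\,\tilde a_\nu^\dagger\tilde a_\nu$. Then $H_f-\tilde H_f=\sum_{x=\pm\nu}x\,c_x^\dagger c_x$, and

$$\dot c_x=-ixc_x+i\sum_j\Gamma_{jx}S_j,\qquad\Gamma_{j\nu}=\sqrt{1+n_\nu}\,g_{j\nu},\quad\Gamma_{j,-\nu}=\sqrt{n_\nu}\,g_{j\nu}.\tag{B2}$$

The products $\Gamma_{jx}\Gamma_{kx}$ are the weights of the measure $w(x)\langle d_j,\mu(dx)d_k\rangle$.

Integrate (B2) forward from $0$ using $c_x\psi=0$, and backward from $t$ using $[c_x(t),O(t)]=0$. This gives

$$\mathcal E[u;[0,s]]=\sum_x|x|\,\|c_x(s)\psi\|^2,\qquad\mathcal E[v;[s,t]]=\sum_x|x|\,\big\|[c_x(s),O(t)]\psi\big\|^2 .$$

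Let $\psi(s)$ be the Schrödinger state, and let $\varphi(s)$ be obtained by evolving $O\psi(t)$ back to time $s$. With $Y=\sum_x|x|c_x^\dagger c_x$, we have

$$\mathcal E[u;[0,s]]=\langle Y\rangle_{\psi(s)},\qquad\mathcal E[v;[s,t]]\le2\langle Y\rangle_{\psi(s)}+2\langle Y\rangle_{\varphi(s)} .\tag{B3}$$

In both states the auxiliary oscillators remain thermal. The state of the emitter and the physical oscillators is a unitary image of the initial one, so its entropy equals that of the thermal field. The following estimates apply to either state.

**Field energy.** Define $q=\langle H_f\rangle-\langle H_f\rangle_T+T\ln N$, where $\langle\cdot\rangle_T$ is the free thermal average. Let $\Phi(f)=\sum_\nu(f_\nu a_\nu+f_\nu^*a_\nu^\dagger)$ and $\|f\|_-^2=\sum_\nu|f_\nu|^2/\nu$.

For Hermitian $S$ and real $r$, the operator $H_f+rS\Phi(f)$ describes displaced oscillators in each eigenspace of $S$. Its free energy is at least the free-field value minus $T\ln N+r^2\|S\|^2\|f\|_-^2$. As in the theory of passive states [18], the Gibbs variational principle then gives

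$$q+r\langle S\Phi(f)\rangle+r^2\|S\|^2\|f\|_-^2\ge0\quad\text{for all real }r .$$

At $T=0$ this is the ground-state energy inequality. Hence

$$q\ge0,\qquad|\langle S\Phi(f)\rangle|\le2\|S\|\,\|f\|_-\sqrt q,\qquad|\langle V\rangle|\le\sqrt{2\lambda q}\le\frac q2+\lambda .\tag{B4}$$

Since $d\langle H\rangle/ds=\langle\dot H_S\rangle$, the quantity $q+\langle V\rangle$ changes by at most $2W$ along either trajectory. For $\psi$ it starts at $T\ln N$, so (B4) gives

$$q_\psi(s)\le2(T\ln N+2W+\lambda)\le4\Lambda .$$

The operator $O$ does not change $q$. Applying (B4) at both ends of the backward trajectory gives

$$q_\varphi(s)\le3q_\psi(t)+4W+4\lambda\le16\Lambda .$$

**Negative frequencies.** Put $Y_-=\sum_\nu\nu\,c_{-\nu}^\dagger c_{-\nu}$. Then $Y=H_f-\tilde H_f+2Y_-$, and therefore

$$\langle Y\rangle\le q+2\langle Y_-\rangle .\tag{B5}$$

At $T=0$ we have $\langle Y_-\rangle=0$, which completes the proof. For $T>0$, (B2) gives

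$$\frac{d\langle Y_-\rangle}{ds}=\sum_{j,\nu}\nu g_{j\nu}\Big\langle iS_j\Big[n_\nu(a_\nu^\dagger-a_\nu)+\sqrt{n_\nu(1+n_\nu)}\,(\tilde a_\nu^\dagger-\tilde a_\nu)\Big]\Big\rangle .$$

Because $\nu n_\nu\le T$, equations (B1) and (B4) bound the terms containing $a_\nu$ by $T\sqrt{2\lambda q}$. For each $j$, the auxiliary field in this expression has the thermal variance

$$\sum_\nu\nu^3n_\nu(1+n_\nu)(1+2n_\nu)\,\frac{g_{j\nu}^2}{\nu}\lesssim T^3\|d_j\|^2 .$$

Here we used $\nu^3n_\nu(1+n_\nu)(1+2n_\nu)=2T^3p^3\cosh p/\sinh^3p$ with $p=\nu/2T$, which is bounded by a constant times $T^3$. By the Cauchy–Schwarz inequality, the auxiliary terms are $\lesssim T\sqrt{\lambda T}$.

Since $q$, $\lambda$ and $T$ are all $\lesssim\Lambda$, we conclude that $|d\langle Y_-\rangle/ds|\lesssim T\Lambda$. Initially $\langle Y_-\rangle=0$, and $O$ commutes with $Y_-$. The forward and backward evolutions together last at most $2t$, so $\langle Y_-\rangle\lesssim\Lambda Tt$ in both states. Equations (B3) and (B5) now give $\mathcal E\lesssim\Lambda(1+Tt)$. ∎
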